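\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{A counterexample to Sudakov's conjecture\\ on making clique-free graphs bipartite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\it bipartite distance} of a graph is the least number of edges whose deletion leaves a bipartite graph. In 2007, Sudakov determined its maximum over $K_4$-free graphs and conjectured that the Tur\'an graph is extremal for every larger clique. For $K_5$, the conjecture asserts that $n^2/8$ deletions suffice in every $n$-vertex $K_5$-free graph. In this paper, we disprove the conjecture. We construct $K_5$-free graphs with bipartite distance $\frac{17}{135}n^2=0.1259\ldots n^2$, as well as a counterexample on only $36$ vertices. Next, we show that $0.1367n^2$ deletions always suffice, which improves the bound $0.145n^2$ of Xu. We also disprove a related conjecture of de Lima, Nikiforov and Oliveira on the least signless Laplacian eigenvalue. The construction comes from an incremental analysis of maximum cuts, carried out around a nearly extremal graph other than the Tur\'an graph. All proofs can be checked by hand.
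\end{abstract}

\section{Introduction}

How far from bipartite can a graph be if it contains no large clique? For a graph $G$, let $D_k(G)$ be the minimum number of edges that must be deleted to make $G$ $k$-partite. Thus $e(G)-D_2(G)$ is the size of a maximum cut. Erd\H{o}s conjectured that every triangle-free graph on $n$ vertices satisfies $D_2(G)\le n^2/25$, and that every $K_4$-free graph satisfies $D_2(G)\le (1+o(1))n^2/9$; see Erd\H{o}s, Faudree, Pach and Spencer \cite{EFPS}. The second conjecture was proved by Sudakov \cite{Sud}. The bounds for the next two cliques are due to Xu \cite{Xu} and, by flag algebras, to Hu, Lidick\'y, Martins, Norin and Volec \cite{HLMNV}.

\begin{thm}\label{thm-known}
Let $G$ be a graph on $n$ vertices.
\begin{enumerate}
\item[\rm (i)] (Sudakov \cite{Sud}) If $G$ is $K_4$-free, then $D_2(G)\le n^2/9$.
\item[\rm (ii)] (Xu \cite{Xu}) If $G$ is $K_5$-free, then $D_2(G)\le 29n^2/200$.
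\item[\rm (iii)] (Hu--Lidick\'y--Martins--Norin--Volec \cite{HLMNV}) If $G$ is $K_6$-free, then $D_2(G)\le 4n^2/25$.
\end{enumerate}
\end{thm}

Let $T_{n,r}$ be the $r$-partite Tur\'an graph on $n$ vertices. Parts (i) and (iii) are attained by $T_{n,3}$ and $T_{n,5}$ when their parts have equal size. Sudakov \cite[Sec.~3]{Sud} proposed that the Tur\'an graph is the worst case for all cliques beyond $K_4$.

\begin{conj}[Sudakov \cite{Sud}]
If $r\ge 4$ and $G$ is a $K_{r+1}$-free graph on $n$ vertices, then
\[
D_2(G)\le \frac{r-2}{4r}\,n^2 \quad\text{for even } r,
\qquad
D_2(G)\le \frac{(r-1)^2}{4r^2}\,n^2 \quad\text{for odd } r.
\]
In particular, every $K_5$-free graph satisfies $D_2(G)\le n^2/8$.
\end{conj}

\noindent The conjecture is listed by Balogh, Clemen and Lidick\'y \cite[Conjecture 2.3]{BCL}. Its $K_5$ case was recently highlighted by Balogh, Chen and Lidick\'y \cite{BChL}, who obtained the sharp bound $(\frac1{18}+o(1))n^2$ for $K_5$-free graphs with sublinear independence number. We refer to \cite{BBGK} for a recent balanced version of Theorem~\ref{thm-known}~(i), and to \cite{Fur,BCLLP} for the related parameter $D_r$ of $K_{r+1}$-free graphs.

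The main purpose of this paper is to show that Sudakov's conjecture is false. It fails in its first case, and by a quadratic number of edges.

\subsection{Main results}

Write $f(n)$ for the maximum of $D_2(G)$ over all $K_5$-free graphs $G$ on $n$ vertices.

\begin{thm}\label{thm-lower}
If $45$ divides $n$, then
\[
f(n)\ge \frac{17}{135}\,n^2=\Big(\frac18+\frac1{1080}\Big)n^2 .
\]
For every $n$, we have $f(n)\ge \frac{17}{135}n^2-3n$. Moreover, $f(36)\ge 163>162=36^2/8$.
\end{thm}

Consequently, the Tur\'an graph $T_{n,4}$ is not extremal for any large $n$, even asymptotically. Our second result limits the amount by which the conjecture can fail for $K_5$. It improves Theorem~\ref{thm-known}~(ii), the best earlier bound that we know of.

\begin{thm}\label{thm-upper}
For every $n\ge1$, we have $f(n)<0.1367\,n^2$.
\end{thm}

We do not determine the asymptotic value of $f(n)/n^2$, and we make no claim about the conjecture for other cliques. In Section~\ref{sec-app}, we treat the spectral counterpart of the problem; see Theorem~\ref{thm-spectral}.

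\subsection{Proof ingredients}

Our strategy resembles the incremental technique of Fang, Li, Lin and Ma \cite{FLLM}. They regard a graph as a small modification of a well-understood base graph, compute the resulting increment of the spectral radius, and weigh it against the cost of the modification. We do the same for $D_2$, with an average over maximum cuts in the role of the Perron vector; none of their theorems is needed.

Our base graph differs from theirs, because graphs near $T_{n,4}$ obey the conjecture (Remark~\ref{rem-base}). We start instead from a blow-up of the complement of $C_7$, joined to an independent set. This graph has $D_2=\frac{10}{81}n^2$, just below $n^2/8$. We then insert seven small classes of vertices, each of which increases $D_2$ by more than a typical old vertex does (Remark~\ref{rem-incr}).

\begin{defn}
Let $u\ge 1$ and $w\ge 0$ be integers. The graph $F_{u,w}$ consists of disjoint independent sets $A_i$ and $B_i$ for $i\in\mathbb Z_7$, where $|A_i|=u$ and $|B_i|=w$. Its edges are all pairs between
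\begin{itemize}
\item $A_i$ and $A_j$ with $i-j\in\{\pm2,\pm3\}$;
\item $A_i$ and $B_j$ with $i-j\in\{\pm1,\pm2\}$;
\item $B_i$ and $B_j$ with $i-j\in\{\pm2\}$.
\end{itemize}
Let $G_{u,w}$ be obtained by adding an independent set $I$ of size $2u+2w$ and joining it completely to $F_{u,w}$.
\end{defn}

The first ingredient gives the exact increment produced by the classes $B_i$.

\begin{thm}\label{first-key}
The graph $G_{u,w}$ is $K_5$-free and has $9(u+w)$ vertices. If $u\ge 2w$, then
\[
D_2(G_{u,w})=10u^2+22uw+7w^2 .
\]
\end{thm}

The second ingredient is an upper bound in terms of the number of edges.

\begin{thm}\label{second-key}
If $G$ is a $K_5$-free graph with $n\ge1$ vertices and $m$ edges, then
\[
D_2(G)\le \frac{197}{225}\,m-1.402\,\frac{m^2}{n^2}.
\]
\end{thm}

\medskip
Section~\ref{sec-pre} collects three elementary lemmas. Theorems~\ref{first-key} and \ref{second-key} are proved in Sections~\ref{sec-first} and \ref{sec-second}, and the main results are deduced in Section~\ref{sec-main}. Section~\ref{sec-app} concerns the least signless Laplacian eigenvalue.

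\section{Preliminaries}\label{sec-pre}

For disjoint vertex sets $S$ and $T$, we write $e(S)$ for the number of edges inside $S$, and $e(S,T)$ for the number of edges between them. The neighborhood and degree of a vertex $v$ are $N(v)$ and $d(v)$. An edge is {\it uncut} by a bipartition if its ends lie on the same side, so $D_2(G)$ is the minimum number of uncut edges. A {\it twin class} is an independent set whose vertices all have the same neighborhood.

The first lemma expresses the bipartite distance of a join through a gain function.

\begin{lem}\label{lem-join}
Let $G$ be obtained by joining a graph $F$ completely to an independent set $I$ of size $a$. For $S\subseteq V(F)$, put
\[
g(S)=\sum_{x\in S}\big(d_F(x)-a\big)-2e(S).
\]
If $V(F)$ is partitioned into twin classes, then $D_2(G)=e(F)-\max_S g(S)$, where $S$ ranges over the unions of these classes.
\end{lem}

\begin{proof}
Given a bipartition of $G$ and a twin class, move the whole class to a side containing the fewer of its neighbors. This does not increase the number of uncut edges. Treating $I$ and the classes of $F$ in turn, we obtain an optimal bipartition that splits none of them.

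Such a bipartition has sides $I\cup S$ and $V(F)\setminus S$ for a union $S$ of classes. It leaves
\[
e(F)-e\big(S,V(F)\setminus S\big)+a|S|
\]
edges uncut. Since $e(S,V(F)\setminus S)=\sum_{x\in S}d_F(x)-2e(S)$, this number equals $e(F)-g(S)$.
\end{proof}

For a vertex $v$ of $G$, let $S_v=N(v)$ and $C_v=V(G)\setminus N(v)$. The following double counting is standard; compare \cite{EFPS,Sud}.

\begin{lem}\label{lem-average}
If $G$ has $n$ vertices and $m$ edges, then
\[
\frac1n\sum_{v}\big(e(C_v)-e(S_v)\big)=m-\frac1n\sum_v d(v)^2 .
\]
\end{lem}

\begin{proof}
For every $v$, we have $\sum_{x\in S_v}d(x)=2e(S_v)+e(S_v,C_v)=m+e(S_v)-e(C_v)$. Summing the left side over $v$ gives $\sum_x d(x)^2$.
\end{proof}

Part (i) of the next lemma is from \cite{EFPS}. Part (ii) is an averaged form of F\"uredi's argument \cite{Fur}.

\begin{lem}\label{lem-partite}
Let $G$ have $n\ge 1$ vertices and $m$ edges.
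\begin{enumerate}
\item[\rm (i)] If $G$ is triangle-free, then $D_2(G)\le m-4m^2/n^2\le n^2/4-m$.
\item[\rm (ii)] If $G$ is $K_4$-free, then $D_3(G)\le m-3m^2/n^2$.
\end{enumerate}
\end{lem}

\begin{proof}
By convexity, $\frac1n\sum_v d(v)^2\ge 4m^2/n^2$.

In (i), we have $e(S_v)=0$, so $D_2(G)\le e(C_v)-e(S_v)$ for every $v$. Averaging with Lemma~\ref{lem-average} gives the first inequality. The second is equivalent to $(n/2-2m/n)^2\ge0$.

In (ii), the graph $G[S_v]$ is triangle-free. Take $C_v$ as one part and divide $S_v$ into two parts by (i). This gives $D_3(G)\le e(C_v)+d(v)^2/4-e(S_v)$. Averaging yields $D_3(G)\le m-\frac{3}{4n}\sum_v d(v)^2\le m-3m^2/n^2$.
\end{proof}

\section{The increment of the bipartite distance: Proof of Theorem \ref{first-key}}\label{sec-first}

\begin{proof}[{\bf Proof of Theorem \ref{first-key}}]
Write $F=F_{u,w}$, $A=\bigcup_i A_i$ and $B=\bigcup_i B_i$. The order of $G_{u,w}$ is $7u+7w+(2u+2w)=9(u+w)$.

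\begin{claim}\label{cl-free}
The graph $F$ is $K_4$-free. Hence $G_{u,w}$ is $K_5$-free.
\end{claim}

\begin{proof}[Proof of claim]
Suppose that $K$ is a copy of $K_4$ in $F$. It contains at most one vertex of each class. The classes $B_j$ are joined in the pattern of a $7$-cycle, so $K$ has at most two vertices in $B$. The construction is invariant under translating all indices, which leaves three cases.

If $K$ has no vertex in $B$, then it gives four pairwise non-consecutive elements of $\mathbb Z_7$. These do not exist.

If $K$ has exactly one vertex in $B$, say in $B_0$, then the other three lie in $A_1\cup A_2$ or $A_5\cup A_6$. Both of these sets are independent, a contradiction.

If $K$ has two vertices in $B$, we may assume that they lie in $B_0$ and $B_2$. The other two then lie in classes $A_i$ with
\[
i\in\{1,2,5,6\}\cap\{0,1,3,4\}=\{1\}.
\]
This is impossible because $A_1$ is independent.

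Finally, a clique of $G_{u,w}$ has at most one vertex in $I$.
\end{proof}

Now assume that $u\ge 2w$. In $F$, every vertex of $A$ has degree $4u+4w$, and every vertex of $B$ has degree $4u+2w$. Therefore
\begin{equation}\label{eq-edges}
e(F)=14u^2+28uw+7w^2 .
\end{equation}
We apply Lemma~\ref{lem-join} with $a=2u+2w$. The quantity $d_F(x)-a$ equals $2u+2w$ on $A$, and $2u$ on $B$.

For $P\subseteq\mathbb Z_7$, we define three quantities:
\begin{itemize}
\item $h(P)$ is the number of non-consecutive pairs of distinct elements of $P$;
\item $n_j(P)=|P\cap\{j\pm1,j\pm2\}|$ for $j\in\mathbb Z_7$;
\item $z(P)$ is the number of indices $j$ with $n_j(P)=0$.
\end{itemize}

\begin{claim}\label{cl-gain}
Let $S=\bigcup_{i\in P}A_i\cup\bigcup_{j\in Q}B_j$ and $p=|P|$. Then
\[
\tfrac12\, g(S)\le \big(p-h(P)\big)u^2+\big(p+z(P)\big)uw .
\]
\end{claim}

\begin{proof}[Proof of claim]
We have $e(S)=h(P)u^2+uw\sum_{j\in Q}n_j(P)+e(S\cap B)$. Hence
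\begin{equation}\label{eq-gain}
\tfrac12\, g(S)=pu(u+w)-h(P)u^2+uw\sum_{j\in Q}\big(1-n_j(P)\big)-e(S\cap B).
\end{equation}
The sum over $Q$ is at most $z(P)$, and $e(S\cap B)\ge0$.
\end{proof}

\begin{claim}\label{cl-max}
The maximum of $g(S)$ over all unions $S$ of classes is $4u^2+6uw$.
\end{claim}

\begin{proof}[Proof of claim]
Call $P$ a {\it run} if its elements are cyclically consecutive. If $1\le p\le 6$, then $P$ contains at most $p-1$ consecutive pairs, with equality exactly for runs. Thus $h(P)\ge\binom p2-(p-1)$, again with equality exactly for runs. If $p=7$, then $h(P)=14$.

Next, $z(P)$ counts the sets $M_j=\{j,j+3,j+4\}$ that contain $P$. These seven triples are distinct, and each element lies in three of them. A pair at cyclic distance $1$, $2$ or $3$ lies in one, none or two of them, respectively. In particular, no $M_j$ contains a run of length three. These facts give the following table.
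\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c|c|c|c}
P & h(P) & z(P) & p-h(P) & p+z(P)\\ \hline
p=0 & 0 & 7 & 0 & 7\\
p=1 & 0 & 3 & 1 & 4\\
p=2,\ \text{a run} & 0 & 1 & 2 & 3\\
p=2,\ \text{not a run} & 1 & \le 2 & 1 & \le 4\\
p=3,\ \text{a run} & 1 & 0 & 2 & 3\\
p=3,\ \text{not a run} & \ge 2 & \le 1 & \le 1 & \le 4\\
p=4 & \ge 3 & 0 & \le 1 & 4\\
p\ge5 & \ge p+1 & 0 & \le -1 & \le 7
\end{array}
\]
By Claim~\ref{cl-gain} and the assumption $u\ge 2w$, we obtain
\[
\tfrac12\, g(S)\le\max\big\{2u^2+3uw,\ u^2+4uw,\ 7uw\big\}=2u^2+3uw .
\]
By \eqref{eq-gain}, equality holds for $P=\{0,1,2\}$ and $Q=\varnothing$.
\end{proof}

Lemma~\ref{lem-join}, equation \eqref{eq-edges} and Claim~\ref{cl-max} now give
\[
D_2(G_{u,w})=(14u^2+28uw+7w^2)-(4u^2+6uw)=10u^2+22uw+7w^2. \qedhere
\]
\end{proof}

\begin{remark}\label{rem-incr}
The following calculation explains the choice of the classes $B_j$; it is not needed for the proof. The base graph $G_{u,0}$ has $n=9u$ vertices and $D_2=10u^2$. It has a maximum cut for each run of length two or three, obtained by placing those classes $A_i$ on the side of $I$. Choose each run of length two with probability $1/9$, and each run of length three with probability $2/63$. Then every vertex has, on average,
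\[
\frac{2D_2}{n}=\frac{140}{63}\,u
\]
neighbors on its own side. This is the increment per vertex that keeps $D_2/n^2$ constant to first order.

Now add a vertex adjacent to $I\cup A_1\cup A_2\cup A_5\cup A_6$, and let it choose the better side of the random cut. Its average number of uncut edges is
\[
\frac19\cdot 18u+\frac{2}{63}\cdot 16u=\frac{158}{63}\,u>\frac{140}{63}\,u .
\]
Inserting the seven translates of this vertex gives a first-order gain. The edges inside $B$ reduce the second-order loss enough for this gain to carry the graph past $n^2/8$.
\end{remark}

\section{Cuts from a neighborhood: Proof of Theorem \ref{second-key}}\label{sec-second}

As in \cite{Sud,Xu}, we cut the neighborhood of a vertex and distribute the other vertices at random. Here the neighborhood is cut unevenly, and the other vertices are biased towards its lighter side.

\begin{proof}[{\bf Proof of Theorem \ref{second-key}}]
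Put $\tau=131/450$.

\begin{claim}\label{cl-vertex}
For every vertex $v$, we have
\[
D_2(G)\le \frac{16}{45}\,m+\frac{13}{25}\big(e(C_v)-e(S_v)\big)+2\tau^2d(v)^2 .
\]
\end{claim}

\begin{proof}[Proof of claim]
Write $S=S_v$, $C=C_v$ and $d=d(v)$. If $d=0$, then the right side is at least $m/2$, and the claim is trivial. So assume that $d\ge1$. Since $G[S]$ is $K_4$-free, Lemma~\ref{lem-partite}~(ii) gives a partition $S=U_1\cup U_2\cup U_3$ with
\[
\alpha:=e(U_1)+e(U_2)+e(U_3)\le e(S)-3e(S)^2/d^2 .
\]
Choose $i\in\{1,2,3\}$ uniformly at random. Put $U_i$ on the left, and the other two parts on the right. Independently, put each vertex of $C$ on the left with probability $14/15$, and on the right otherwise.

An edge inside $C$ is uncut with probability $(14/15)^2+(1/15)^2=197/225$. An edge between $C$ and $S$ is uncut with probability $\frac{14}{15}\cdot\frac13+\frac1{15}\cdot\frac23=\frac{16}{45}$. The expected number of uncut edges inside $S$ is
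\[
\alpha+\frac{e(S)-\alpha}{3}\le e(S)-\frac{2e(S)^2}{d^2}\le(1-4\tau)e(S)+2\tau^2d^2,
\]
where the last step is $2(e(S)/d-\tau d)^2\ge0$. Using $e(C,S)=m-e(C)-e(S)$, we obtain
\[
D_2(G)\le\frac{16}{45}\,m+\Big(\frac{197}{225}-\frac{16}{45}\Big)e(C)+\Big(1-4\tau-\frac{16}{45}\Big)e(S)+2\tau^2d^2 .
\]
The coefficients of $e(C)$ and $e(S)$ are $13/25$ and $-13/25$, respectively.
\end{proof}

Average Claim~\ref{cl-vertex} over $v$ and apply Lemma~\ref{lem-average}. This gives
\[
D_2(G)\le\frac{197}{225}\,m-\Big(\frac{13}{25}-2\tau^2\Big)\frac1n\sum_v d(v)^2 .
\]
Here $\frac{13}{25}-2\tau^2=\frac{35489}{101250}>0.3505$ and $\frac1n\sum_v d(v)^2\ge 4m^2/n^2$, so the theorem follows.
\end{proof}

\section{Proofs of main results}\label{sec-main}

\subsection{Proof of Theorem \ref{thm-lower}}

Put $k=u+w$, so that $G_{u,w}$ has $9k$ vertices. For $w\le k/3$, Theorem~\ref{first-key} can be rewritten as
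\begin{equation}\label{eq-square}
D_2(G_{u,w})=10k^2+2kw-5w^2=\frac{17}{135}(9k)^2-5\Big(w-\frac k5\Big)^2 .
\end{equation}
If $n=45t$, then $(u,w)=(4t,t)$ gives $D_2=255t^2=\frac{17}{135}n^2$. The choice $(u,w)=(3,1)$ gives a graph on $36$ vertices with $D_2=163$.

For general $n\ge9$, let $k=\lfloor n/9\rfloor$, and let $w$ be the integer nearest to $k/5$. Then $|w-k/5|\le 2/5$. Also $w\le k/3$: indeed, $w=0$ when $k\le2$, and $k/5+2/5\le k/3$ when $k\ge3$. Adding at most eight isolated vertices to $G_{k-w,w}$ and using \eqref{eq-square}, we get
\[
f(n)\ge\frac{17}{135}(n-8)^2-\frac45\ge\frac{17}{135}n^2-3n .
\]
For $n\le 8$, the last expression is negative, so the bound is trivial. \qed

\subsection{Proof of Theorem \ref{thm-upper}}

For $a,b>0$, the maximum of $ax-bx^2$ is $a^2/(4b)$. Applying Theorem~\ref{second-key} with $x=m/n^2$, we obtain
\[
\frac{f(n)}{n^2}\le\frac{(197/225)^2}{4\cdot1.402}=\frac{38809}{283905}<0.1367 . \qquad\qed
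\]

\begin{remark}\label{rem-base}
Two natural families of $K_5$-free graphs contain no counterexample.

The first consists of large graphs near $T_{n,4}$. If $e(G)=(\frac38-\varepsilon)n^2$ with $\varepsilon$ small, then $D_4(G)=O(\varepsilon^{3/2})n^2$ by \cite{BCLLP}. Pairing the four parts of an optimal partition at random gives
\[
D_2(G)\le\tfrac13e(G)+\tfrac23D_4(G)=\big(\tfrac18-\tfrac{\varepsilon}{3}+O(\varepsilon^{3/2})\big)n^2\le n^2/8 .
\]

The second consists of graphs whose vertex set splits into two triangle-free sets $X$ and $Y$. Here $D_2(G)\le e(X)+e(Y)$. Combining optimal cuts of $G[X]$ and $G[Y]$ with a random orientation also gives $D_2(G)\le D_2(G[X])+D_2(G[Y])+|X||Y|/2$. Adding these two bounds and using Lemma~\ref{lem-partite}~(i), we get $2D_2(G)\le (|X|+|Y|)^2/4$.
\end{remark}

\section{Applications to the least signless Laplacian eigenvalue}\label{sec-app}

Let $Q(G)$ be the sum of the adjacency matrix and the diagonal degree matrix of $G$, and let $q_{\min}(G)$ be its least eigenvalue. Extending an observation of Brandt \cite{Bra} for regular graphs, de Lima, Nikiforov and Oliveira \cite{LNO} showed that every $n$-vertex graph satisfies
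\begin{equation}\label{eq-q}
q_{\min}(G)\le 4D_2(G)/n .
\end{equation}
This follows by evaluating the quadratic form of $Q(G)$ on the $\pm1$ vector of a maximum cut.

Let $c_r$ be the supremum of $q_{\min}(G)/|V(G)|$ over all $K_{r+1}$-free graphs. The triangle-free value $c_2=7/50$ was recently determined by Cai, Chen and Zhang \cite{CCZ}. For $r\ge3$, de Lima, Nikiforov and Oliveira \cite{LNO} proved that $c_r\le 1-\frac{3}{3r-1}$ and conjectured that $c_r=1-2/r$, the value given by the Tur\'an graph. This spectral analogue of Sudakov's conjecture also fails in its first case, again through the join of an independent set with a graph built on an odd cycle.

\begin{thm}\label{thm-spectral}
We have
\[
c_3\ge\frac{55-8\sqrt5}{111}>\frac13\qquad\text{and}\qquad c_4\le0.5468 .
\]
\end{thm}

\begin{proof}
The bound on $c_4$ follows from \eqref{eq-q} and Theorem~\ref{thm-upper}.

For $c_3$, let $W$ be a blow-up of $C_5$ with five classes of size $16$, joined completely to an independent set $I$ of size $31$. Up to the class sizes, this is the graph of Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}. It is $K_4$-free and has $111$ vertices. The vertices of $I$ have degree $80$, and all others have degree $63$. The space $\mathbb R^{111}$ is the direct sum of three subspaces that are invariant under $Q(W)$.
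\begin{itemize}
\item The vectors that sum to zero on each of the six classes have eigenvalues $63$ and $80$.
\item The vectors that vanish on $I$, are constant on each of the other classes, and have sum zero give the eigenvalues $63+32\cos(2\pi j/5)$ for $1\le j\le4$. The least of these is $55-8\sqrt5=37.111\ldots$
\item On the vectors that are constant on $I$ and on its complement, $Q(W)$ acts as $\left(\begin{smallmatrix}95&31\\80&80\end{smallmatrix}\right)$. The characteristic polynomial $x^2-175x+5120$ is positive and decreasing at $x=37.12$, so both of its roots exceed $37.12$.
\end{itemize}
Hence $q_{\min}(W)=55-8\sqrt5>37=111/3$.
\end{proof}

Multiplying all class sizes of $W$ by $t$ multiplies each of the eigenvalues above by $t$. Thus, for every $n$ divisible by $111$, there is a $K_4$-free graph whose least signless Laplacian eigenvalue exceeds $q_{\min}(T_{n,3})=n/3$ by a linear amount.

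\end{document}
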